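\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\Compacts}{\mathfrak{K}}
\newcommand{\bigG}{\mathbf{G}}
\newcommand{\dom}{\mathrm{dom}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ad}{Ad}

\swapnumbers
\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\title{The Mackey Embedding via the Dominant Chamber}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Clare, Higson and Rom\'an that the
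$C^*$-algebra of the Cartan motion group of a real reductive group $G$ embeds
into the reduced $C^*$-algebra of $G$, in a way that accounts for the continuous
field attached to the contraction of $G$, for the Connes--Kasparov assembly map,
and for the Mackey bijection. We take Fourier transforms at dominant parameters
only. The range of the transform is then cut out by relations that come from
induction in stages, and the rescaling automorphisms, which were the main
difficulty, become ordinary dilations. The argument uses neither Knapp--Stein
operators nor $R$-groups, and it gives an explicit formula for the embedding.
\end{abstract}

\maketitle

\section{Introduction}

Fix a real reductive group $G$ together with a maximal compact subgroup $K$.
Flattening $G$ in the directions transverse to $K$ yields the \emph{Cartan motion
group} $G_0=K\ltimes\fg/\fk$. It is the fiber at $t=0$ of a smooth family of
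groups $\{G_t\}_{t\in\R}$ whose other fibers are copies of $G$. It was Mackey's
idea \cite{Mac75} that the representations of $G$ and of $G_0$ should share their
parameters. A bijection between the tempered dual of $G$ and the unitary dual of
$G_0$ was found by Higson \cite{Hig08} for complex groups, and by Afgoustidis
\cite{Afg21} in general. Behind this \emph{Mackey bijection} lies a \emph{Mackey
embedding}
\[
\alpha\colon C^*(G_0)\longrightarrow C^*_r(G),
\]
built by Higson and Rom\'an \cite{HR20} for complex groups, and by Clare, Higson
and Rom\'an \cite{CHR25} for all real reductive groups.

Our aim is to give a short proof of the results of \cite{CHR25}. To describe
them, let $P=M_PA_PN_P$ be a standard parabolic subgroup, let $\nu\in\fa_P^*$,
and let $\tau$ be an irreducible tempered representation of $M_P$ with real
infinitesimal character, for instance a discrete series representation. These
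data determine induced representations $\pi_{\tau,\nu}$ of $G$ and
$\rho_{\tau,\nu}$ of $G_0$. We shall prove the following.
\begin{enumerate}[\rm (i)]
\item There is a continuous one-parameter group of \emph{rescaling automorphisms}
$\alpha_t$ $(t>0)$ of $C^*_r(G)$ such that
$\pi_{\tau,\nu}\circ\alpha_t\simeq\pi_{\tau,t^{-1}\nu}$
(Theorem~\ref{thm-rescaling}).
\item For every continuous section $\{\xi_t\}$ of the field $\{C^*_r(G_t)\}$, the
limit
\[
\alpha(\xi_0)=\lim_{t\to0}\alpha_t(\lambda_t(\xi_t))
\]
exists, where $\lambda_t$ adjusts for Haar measure. It defines an embedding with
$\pi_{\tau,\nu}\circ\alpha\simeq\rho_{\tau,\nu}$ (Theorem~\ref{thm-embedding}).
\item The field $\{C^*_r(G_t)\}_{t\in\R}$ is isomorphic to the mapping cone field
of $\alpha$, and $\alpha$ induces the Connes--Kasparov assembly map in $K$-theory
(Theorems~\ref{thm-cone} and~\ref{thm-ck}).
\item The Mackey bijection is the only bijection that sends each irreducible
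tempered $\pi$ to a subrepresentation of $\pi\circ\alpha$
(Theorem~\ref{thm-bijection}).
\end{enumerate}

The main obstacle is (i). In \cite{CHR25}, $C^*_r(G)$ is presented as a sum of
algebras of operator-valued functions of $\nu$, equivariant for the Knapp--Stein
intertwining operators. Those operators vary with $\nu$, so dilating a function
destroys its equivariance. The dilation is therefore corrected chamber by
chamber. The proof that the corrections agree on the walls uses the $R$-group
theories of Knapp--Stein and of Vogan, Delorme's comparison of the two, and a
study of the intertwiners attached to certain copies of $\mathrm{SL}(2,\R)$ in $G$.

We shall remove the obstacle by changing the presentation. We keep \emph{every}
pair $(P,\tau)$, rather than one cuspidal pair from each associate class, but we
admit only \emph{dominant} $\nu$. Distinct dominant parameters are never
conjugate, so the relations that remain involve one $\nu$ at a time. They come
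from the centralizer of $\nu$ by induction in stages, and in the compact model
they are implemented by unitary operators that do not vary with $\nu$
(Lemma~\ref{lem-stages}). Kaplansky's Stone--Weierstrass theorem shows that these
are the only constraints on a Fourier transform (Theorem~\ref{thm-range}). So
dilation needs no correction, and for dominant $\nu$ the equivalences in (i) and
(ii) become equalities,
\[
\pi_{\tau,\nu}\circ\alpha_t=\pi_{\tau,t^{-1}\nu}
\qquad\text{and}\qquad
\pi_{\tau,\nu}\circ\alpha=\rho_{\tau,\nu},
\]
which determine $\alpha_t$ and $\alpha$. The analysis that is needed amounts to a
single integral formula, given in Section~\ref{sec-limit}.

Apart from generalities about parabolic induction, all we quote from the
representation theory of $G$ is the pair of classification theorems by which the
Mackey bijection is defined (Theorems~\ref{thm-dual} and~\ref{thm-vogan}). Both
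concern only sets of irreducible representations, and both are used in
\cite{CHR25} too. We assume no structure theorem for $C^*_r(G)$, and no result
of \cite{CHR25}.

Several ideas are borrowed. The plan of rescaling and then taking a limit is from
\cite{HR20}, where plain dilations suffice because the group is complex. The
limit formula is from \cite{HR20,CHR25}, with antecedents in \cite{DR85,Afg20};
our proof streamlines the same change of variables. The deductions of (iii) and
(iv) follow \cite{CHR25}. Closest to our viewpoint is the work of Bradd, Higson
and Yuncken \cite{BHY24}, who filter $C^*_r(G)$ by the open faces of the dominant
chamber and define embeddings on the resulting subquotients. Afgoustidis and
Clare \cite{AC26} compare those with the embedding of \cite{CHR25}. Finally,
Stone--Weierstrass arguments are a familiar means of finding the range of a
Fourier transform; compare \cite{CCH16}. What is added here is the use of the
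closed faces, glued by induction in stages, which reaches the whole of
$C^*_r(G)$ at once.

\section{The deformation family and its continuous field}

We begin by fixing notation. Real reductive groups are those of
\cite[Sec.\,0.1]{Vog81}. Let $\theta$ be the Cartan involution with fixed group
$K$, let $\fg=\fk\oplus\fs$ be the Cartan decomposition, and let $G=KAN$ be an
Iwasawa decomposition with $\fa\subseteq\fs$. Compact groups carry Haar measures
of mass one.

\subsection{Coordinates and Haar measures}

The deformation to the normal cone of $K\subseteq G$ is a smooth family of Lie
groups $\bigG=\{G_t\}_{t\in\R}$, with $G_t=G$ for $t\neq0$; see
\cite{Hig08,HR20}. The construction is functorial, so the Cartan and Iwasawa
decompositions each give global coordinates on $\bigG$. The first gives the
diffeomorphism
\begin{equation}\label{eq-cartan}
K\times\fs\times\R\longrightarrow\bigG,\qquad
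(k,X,t)\longmapsto
\begin{cases}(k\exp tX,\,t)&t\ne0\\ ((k,[X]),\,0)&t=0.\end{cases}
\end{equation}
For the second, given $Y=H+Z\in\fa\oplus\fn$, put $s(Y)=\exp H\exp Z$, and define
$s_t(Y)\in G_t$ by
\[
s_t(Y)=s(tY)\quad(t\neq0),\qquad s_0(Y)=[Y]\in\fg/\fk .
\]
Then $(k,Y,t)\mapsto(k\,s_t(Y),t)$ is a diffeomorphism from
$K\times(\fa\oplus\fn)\times\R$ to $\bigG$.

Lebesgue measure $dY$ corresponds under $s$ to a left Haar measure on $AN$. So
\begin{equation}\label{eq-haar}
\int_{G_t}f(g)\,dg_t=\int_K\int_{\fa\oplus\fn}f\bigl(s_t(Y)k^{-1}\bigr)\,dY\,dk
\end{equation}
defines a Haar measure on each of the unimodular groups $G_t$, including $G_0$
\cite[Thm.\,8.32]{Kna02}. For $t\ne0$ we have $dg_t=|t|^{-\dim G/K}dg$, where
$dg=dg_1$. Multiplication by $|t|^{-\dim G/K}$ therefore extends to an isomorphism
\[
\lambda_t\colon C^*_r(G_t)\longrightarrow C^*_r(G)\qquad(t\neq0).
\]
Since $G_0$ is amenable, $C^*_r(G_0)=C^*(G_0)$.

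\subsection{Continuous sections}

The algebras $C^*_r(G_t)$ form a continuous field \cite[Lemma~6.13]{Hig08}. Its
continuous sections are those that can be approximated locally uniformly by the
sections $\eta_t=\eta|_{G_t}$ with $\eta\in C_c^\infty(\bigG)$. The norm of a
continuous section is a continuous function of $t$, and each element of each
fiber is the value of a continuous section.

Call a section \emph{elementary} if it has the form
\[
(\eta_t*u)(g)=\int_K\eta_t(gk^{-1})u(k)\,dk,
\]
where $\eta\in C_c^\infty(\bigG)$ and $u$ is a $K$-finite function on $K$.

\begin{lemma}\label{lem-approx}
Given a continuous section $\xi$, a point $t_0$ and $\varepsilon>0$, there is an
elementary section $\xi'$ with $\|\xi_t-\xi'_t\|<\varepsilon$ for all $t$ near
$t_0$.
\end{lemma}

\begin{proof}
By the Peter--Weyl theorem, the values at $t_0$ of the elementary sections are
dense in $L^1(G_{t_0})$, and hence in $C^*_r(G_{t_0})$. So the inequality can be
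achieved at $t_0$. It persists nearby because the norm is continuous.
\end{proof}

\subsection{Mapping cones}

The \emph{mapping cone field} of an embedding $\alpha\colon B_0\to B$ of
$C^*$-algebras has fiber $B_0$ at $0$ and fiber $B$ at every other $t\in\R$. A
section $\{b_t\}$ is continuous if it becomes a continuous $B$-valued function
once $b_0$ is replaced by $\alpha(b_0)$.

\section{Induced representations in the compact model}

In this section we shall recall the induced representations of $G$ and $G_0$,
and check that induction in stages does not involve the continuous parameter.

\subsection{Dominant parameters}

A parabolic subgroup $P=L_PN_P=M_PA_PN_P$ is \emph{standard} if it contains
$Z_K(\fa)AN$. Using an invariant form on $\fg$ that is positive on $\fs$ and
negative on $\fk$, we regard $\fa_P^*$ as a subspace of $\fa^*$, and each
$\nu\in\fa^*$ as a functional on $\fg$ that vanishes on $\fk$ and on $\fn$. For
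$\nu\in\fa_P^*$, let $e^{i\nu}$ be the corresponding character of $P$, trivial on
$M_PN_P$. It satisfies $e^{i\nu}(s(Y))=e^{i\nu(Y)}$.

Let $\fa^*_\dom$ be the \emph{closed} dominant chamber, and set
\[
\fa^*_{P,\dom}=\fa_P^*\cap\fa^*_\dom .
\]
This is a closed cone. The stabilizer in $G$ of a dominant $\nu$ is the Levi
factor of a standard parabolic subgroup $P_\nu$, and $\nu\in\fa_P^*$ if and only
if $P\subseteq P_\nu$. The stabilizer in $K$ is $K_\nu=K\cap P_\nu$.

\subsection{Induction for the two groups}\label{sec-induction}

Let $\tau$ be a unitary representation of $L_P$ on $H_\tau$, extended trivially
over $N_P$. Put $\tau^\sharp(p)=|\det(\Ad_p|_{\fn_P})|^{1/2}\tau(p)$ and
\[
\Ind H_\tau=\bigl\{\varphi\in L^2(K,H_\tau):
\varphi(km^{-1})=\tau(m)\varphi(k)\ \ \forall m\in K\cap P\bigr\}.
\]
For $\nu\in\fa_P^*$, extend $\varphi\in\Ind H_\tau$ to $G$, and separately to
$G_0$, by the rules
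\begin{equation}\label{eq-extension}
\begin{aligned}
\varphi(kp^{-1})&=e^{i\nu}(p)\,\tau^\sharp(p)\,\varphi(k)&&(p\in P),\\
\varphi(kX^{-1})&=e^{i\nu(X)}\varphi(k)&&(X\in\fg/\fk).
\end{aligned}
\end{equation}
Left translation then gives unitary representations $\pi_{\tau,\nu}$ of $G$ and
$\rho_{\tau,\nu}$ of $G_0$ on $\Ind H_\tau$. We treat $P$ as part of the datum
$\tau$. The definition of $\rho_{\tau,\nu}$ uses only $\tau|_{K\cap P}$, and we
shall also write $\rho_{\gamma,\nu}$ when $\gamma$ is a representation of
$K\cap P$.

Define $Y(g,k)\in\fa\oplus\fn$ by $g^{-1}k\in K\,s(Y(g,k))^{-1}$. This element
depends on neither $P$ nor $\tau$, and \eqref{eq-extension} gives
\begin{equation}\label{eq-phase}
\bigl(\pi_{\tau,\nu}(g)\varphi\bigr)(k)
=e^{i\nu(Y(g,k))}\bigl(\pi_{\tau,0}(g)\varphi\bigr)(k).
\end{equation}

By \emph{tempered} we mean weakly contained in the regular representation; see
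\cite{CHH88} for the agreement with Harish-Chandra's notion. We shall use three
standard facts, valid for irreducible $\tau$; see \cite[Sec.\,4.1]{Vog81} and
\cite[Chs.\,VII, VIII, X]{Kna86}.
\begin{enumerate}[\rm (a)]
\item The $K$-types of $\Ind H_\tau$ have finite multiplicity, so
$\pi_{\tau,\nu}$ is a direct sum of irreducible representations. It is tempered
if $\tau$ is.
\item The infinitesimal characters of $\pi_{\tau,0}$ and $\tau$ have the same
parameter on a $\theta$-stable Cartan subalgebra $\mathfrak{t}\oplus\fa$
\cite[Prop.\,8.22]{Kna86}.
\item The character of $\pi_{\tau,\nu}$, and hence its unitary equivalence class,
depends only on the conjugacy class of the pair $(L_P,\tau\otimes e^{i\nu})$.
\end{enumerate}

\subsection{Tempiric representations and induction in stages}

A representation is \emph{tempiric} if it is irreducible and tempered, and the
parameter of its infinitesimal character is real on $i\mathfrak{t}\oplus\fa$.
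The tempiric representations of $L_P$ are those of $M_P$, extended trivially over
$A_P$. They include the discrete series of $M_P$. Choose one from each
equivalence class, for each standard $P$, and let $\mathcal T$ be the resulting
set of pairs $(P,\tau)$.

\begin{lemma}\label{lem-stages}
Let $(P,\tau)\in\mathcal T$ and let $Q\supseteq P$ be a standard parabolic
subgroup. There are pairs $(Q,\tau_j)\in\mathcal T$ and a unitary operator
\[
U_{\tau,Q}\colon\bigoplus_j\Ind H_{\tau_j}\longrightarrow\Ind H_\tau
\]
that intertwines $\bigoplus_j\pi_{\tau_j,\nu}$ with $\pi_{\tau,\nu}$ for all
$\nu\in\fa_Q^*$ simultaneously.
\end{lemma}

\begin{proof}
Let $\tau'$ be the representation of $L_Q$ that is induced from $\tau$ along
$P\cap L_Q$, with continuous parameter $0$. The theorem on induction in stages
\cite[Prop.\,4.1.18]{Vog81} says that the formula $(V\varphi)(k)=\varphi(k)(e)$
on smooth vectors defines a unitary $V\colon\Ind H_{\tau'}\to\Ind H_\tau$ that
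intertwines $\pi_{\tau',0}$ with $\pi_{\tau,0}$. By \eqref{eq-phase}, passing
from $0$ to $\nu\in\fa_Q^*$ multiplies both representations by the same scalar
function of $(g,k)$. Since $V$ acts pointwise in $k$, it also intertwines
$\pi_{\tau',\nu}$ with $\pi_{\tau,\nu}$.

By (a) and (b), applied to $L_Q$, there is a unitary equivalence
$\bigoplus_j\tau_j\to\tau'$ with $(Q,\tau_j)\in\mathcal T$. Apply it pointwise to
functions on $K$, and compose with $V$.
\end{proof}

The next lemma will serve only to extend our final formulas to parameters that
are not dominant.

\begin{lemma}\label{lem-dominant}
Let $(P,\tau)\in\mathcal T$ and $\nu\in\fa_P^*$. There are
$(P',\tau')\in\mathcal T$ and $\nu'\in\fa^*_{P',\dom}$ such that
$\rho_{\tau,\nu}\simeq\rho_{\tau',\nu'}$, and
$\pi_{\tau,c\nu}\simeq\pi_{\tau',c\nu'}$ for all $c>0$.
\end{lemma}

\begin{proof}
The elements of $\fa_P^*$ with stabilizer exactly $L_P$ are dense, so a sequence
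of them converges to $\nu$. After passing to a subsequence, a single
$w\in N_K(\fa)$ makes all its terms dominant. Then $\nu'=w\nu$ is dominant, and
$wL_Pw^{-1}$ is the Levi factor of a standard parabolic subgroup $P'$. Take
$\tau'\simeq\tau\circ\Ad_w^{-1}$. The first equivalence comes from conjugation by
$w\in K$, and the second from (c).
\end{proof}

\section{The Mackey bijection}

We shall now state the classification theorems from which the Mackey bijection is
assembled.

\subsection{The tempered dual}

A \emph{tempered parameter} will be a pair $(\tau,\nu)$ with $\nu\in\fa^*_\dom$
and $(P_\nu,\tau)\in\mathcal T$. The following result goes back to Harish-Chandra,
Knapp \cite[Thm.\,16.10]{Kna86} and Vogan \cite[Cor.\,3.5]{Vog00}. For this form
of it, see \cite[Thm.\,3.5 and its proof]{Afg21} or \cite[Thm.\,2.4.2]{BHY24}.

\begin{theorem}\label{thm-dual}
As $(\tau,\nu)$ runs over the tempered parameters, the representations
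$\pi_{\tau,\nu}$ are irreducible and pairwise inequivalent, and every irreducible
tempered representation of $G$ is equivalent to one of them.
\end{theorem}

\subsection{Minimal K-types}

Let $L$ be a real reductive group with maximal compact subgroup $K_L$. For
$\gamma\in\widehat{K_L}$, let $\|\gamma\|$ be the length of the sum of a highest
weight of $\gamma$ and all the positive roots of $K_L$. Only finitely many
$\gamma$ have norm below a given bound.

\begin{theorem}[{Vogan \cite{Vog81}; see \cite[Thm.\,1.2]{Vog07}}]
\label{thm-vogan}
Among the $K_L$-types of a tempiric representation $\tau$ of $L$, exactly one,
denoted $\min(\tau)$, has least norm. The map $\tau\mapsto\min(\tau)$ is a
bijection from the equivalence classes of tempiric representations onto
$\widehat{K_L}$.
\end{theorem}

\begin{corollary}\label{cor-finite}
A given $K$-type occurs in $\Ind H_\tau$ for only finitely many
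$(P,\tau)\in\mathcal T$.
\end{corollary}

\begin{proof}
There are finitely many $P$. By Frobenius reciprocity, $\tau$ must contain one of
the finitely many $(K\cap P)$-types in the given $K$-type. This bounds
$\|\min(\tau)\|$, and $\min$ is injective.
\end{proof}

\subsection{The dual of the motion group}\label{sec-motion}

Every $K$-orbit in $(\fg/\fk)^*$ meets $\fa^*_\dom$ exactly once. So by Mackey's
theorem \cite{Mac49}, the representations $\rho_{\gamma,\nu}$ with
$\nu\in\fa^*_\dom$ and $\gamma\in\widehat{K_\nu}$ list the unitary dual of $G_0$
without repetition. The \emph{Mackey bijection} of \cite{Afg21} is
\[
\mu\colon\widehat G_{\mathrm{tempered}}\longrightarrow\widehat{G_0},\qquad
\mu(\pi_{\tau,\nu})=\rho_{\min(\tau),\nu},
\]
where $(\tau,\nu)$ is a tempered parameter.

\section{The limit formula}\label{sec-limit}

For $(P,\tau)\in\mathcal T$, $\nu\in\fa_P^*$ and $t\ge0$, define a representation
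of $G_t$, and hence of $C^*_r(G_t)$, on $\Ind H_\tau$ by
\[
\pi^t_{\tau,\nu}=
\begin{cases}\pi_{\tau,t^{-1}\nu}&t>0\\ \rho_{\tau,\nu}&t=0.\end{cases}
\]
We shall show that these vary continuously with $t$, uniformly in $\nu$. Below,
$\Compacts$ denotes the compact operators.

\subsection{A single family of representations}

\begin{theorem}\label{thm-limit}
Let $(P,\tau)\in\mathcal T$ and let $\xi$ be a continuous section. For each
$t\geq 0$ the function $\nu\mapsto\pi^t_{\tau,\nu}(\xi_t)$ belongs to
$C_0(\fa_P^*,\Compacts(\Ind H_\tau))$, and it depends norm-continuously on
$t\in[0,\infty)$.
\end{theorem}

\begin{proof}
Representations of $C^*$-algebras are contractive, so by Lemma~\ref{lem-approx}
we may assume that $\xi_t=\eta_t*u$ is elementary. Then
$\pi^t_{\tau,\nu}(\xi_t)=\pi^t_{\tau,\nu}(\eta_t)E$, where $E$ is left convolution
by $u$ on $\Ind H_\tau$. The operator $E$ is independent of $t$ and $\nu$, it has
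finite rank by \ref{sec-induction}(a), and its range consists of continuous
functions. So it is enough to show, for continuous $\varphi\in\Ind H_\tau$, that
$\nu\mapsto\pi^t_{\tau,\nu}(\eta_t)\varphi$ is an element of
$C_0(\fa_P^*,\Ind H_\tau)$ that depends continuously on $t$.

For every $t\ge0$, zero included, the extension \eqref{eq-extension} of $\varphi$
to $G_t$ that defines $\pi^t_{\tau,\nu}$ satisfies
\[
\varphi\bigl(k'\,s_t(Y)^{-1}\bigr)=e^{i\nu(Y)}\,\tau^\sharp(s(tY))\,\varphi(k').
\]
Together with \eqref{eq-haar}, this gives
\[
\bigl(\pi^t_{\tau,\nu}(\eta_t)\varphi\bigr)(k)
=\int_{G_t}\eta_t(kg)\,\varphi(g^{-1})\,dg_t
=\int_{\fa\oplus\fn}e^{i\nu(Y)}F(t,Y,k)\,dY,
\]
where
\[
F(t,Y,k)=\int_K\eta_t\bigl(k\,s_t(Y)\,k'^{-1}\bigr)\,
\tau^\sharp(s(tY))\,\varphi(k')\,dk'.
\]
The $H_\tau$-valued function $F$ does not involve $\nu$. It is continuous and
compactly supported, because $(k,Y,k',t)\mapsto(k\,s_t(Y)\,k'^{-1},t)$ is a
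continuous and proper map into $\bigG$. Hence $t\mapsto F(t,\cdot,\cdot)$ is a
continuous path in $L^1(\fa\oplus\fn,L^2(K,H_\tau))$. The Euclidean Fourier
transform maps $L^1$ contractively into $C_0$, and restricting to the subspace
$\fa_P^*$ finishes the proof.
\end{proof}

\subsection{The Fourier transform on the dominant chamber}

Form the $c_0$-direct sum
\[
\mathcal D=\bigoplus_{(P,\tau)\in\mathcal T}
C_0\bigl(\fa^*_{P,\dom},\Compacts(\Ind H_\tau)\bigr),
\]
and write $f_\tau$ for the components of $f\in\mathcal D$.

\begin{corollary}\label{cor-fourier}
For each $t\ge0$ the formula $\mathcal F_t(x)_\tau(\nu)=\pi^t_{\tau,\nu}(x)$
defines a homomorphism $\mathcal F_t\colon C^*_r(G_t)\to\mathcal D$. If $\xi$ is a
continuous section, then $t\mapsto\mathcal F_t(\xi_t)$ is continuous on
$[0,\infty)$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm-limit}, $\mathcal F_t$ is a homomorphism into the
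$\ell^\infty$-product of the summands, in which $\mathcal D$ is closed. So again
we may assume that $\xi_t=\eta_t*u$. By Corollary~\ref{cor-finite}, convolution by
$u$ is zero on all but finitely many of the spaces $\Ind H_\tau$.
Theorem~\ref{thm-limit} applies to each of the remaining components.
\end{proof}

We shall write $\mathcal F=\mathcal F_1\colon C^*_r(G)\to\mathcal D$.

\section{Rescaling automorphisms from the dominant chamber}

In this section we shall determine the range of $\mathcal F$, and find that it is
invariant under dilations.

\subsection{Two facts about C*-algebras}\label{sec-cstar}

Let $\mathcal A$ be a $C^*$-subalgebra of a $C^*$-algebra $\mathcal B$.
\begin{enumerate}[\rm (a)]
\item Each irreducible representation of $\mathcal A$ is contained in the
restriction of an irreducible representation of $\mathcal B$
\cite[Prop.\,2.10.2]{Dix77}.
\item Suppose that $\mathcal B$ acts by compact operators in each of its
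irreducible representations. Suppose also that these representations restrict to
nonzero irreducible representations of $\mathcal A$, and that inequivalent ones
have inequivalent restrictions. Then $\mathcal A=\mathcal B$.
\end{enumerate}
The second is Kaplansky's Stone--Weierstrass theorem; see
\cite[Thm.\,7.2]{Kap51} and \cite[Prop.\,11.1.6]{Dix77}.

\subsection{The range of the Fourier transform}

For each $(P,\tau)\in\mathcal T$ and each standard $Q\supseteq P$, fix
representations $\tau_j$ and a unitary $U_{\tau,Q}$ as in Lemma~\ref{lem-stages}.

\begin{definition}
Let $\mathcal B$ be the $C^*$-subalgebra of all $f\in\mathcal D$ such that
\begin{equation}\label{eq-relations}
f_\tau(\nu)=U_{\tau,Q}\Bigl(\bigoplus_jf_{\tau_j}(\nu)\Bigr)U_{\tau,Q}^*
\qquad\forall\nu\in\fa^*_{Q,\dom},
\end{equation}
for all $(P,\tau)\in\mathcal T$ and all standard $Q\supseteq P$.
\end{definition}

\begin{theorem}\label{thm-range}
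The homomorphism $\mathcal F$ is an isomorphism from $C^*_r(G)$ onto $\mathcal B$.
\end{theorem}

\begin{proof}
Write $\operatorname{ev}_{\tau,\nu}(f)=f_\tau(\nu)$, so that
$\operatorname{ev}_{\tau,\nu}\circ\mathcal F=\pi_{\tau,\nu}$. By
Theorem~\ref{thm-dual}, every irreducible representation of $C^*_r(G)$ factors
through $\mathcal F$, and so $\mathcal F$ is injective. Its range $\mathcal A$ lies
in $\mathcal B$ by Lemma~\ref{lem-stages}. By Theorem~\ref{thm-dual} again, the
evaluations at tempered parameters are irreducible and pairwise inequivalent on
$\mathcal A$, and therefore on $\mathcal B$. In view of \ref{sec-cstar}(b), it
remains to show that $\mathcal B$ has no other irreducible representations.

Let $\pi$ be an irreducible representation of $\mathcal B$. The irreducible
representations of $\mathcal D$ are the point evaluations. So by
\ref{sec-cstar}(a), $\pi$ is contained in
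$\operatorname{ev}_{\tau,\nu}|_{\mathcal B}$ for some $(P,\tau)\in\mathcal T$ and
some $\nu\in\fa^*_{P,\dom}$. \emph{Because $\nu$ is dominant}, its stabilizer is
the Levi factor of a standard parabolic subgroup $Q=P_\nu$ containing $P$. For
this $Q$, the relation \eqref{eq-relations} gives
\[
\operatorname{ev}_{\tau,\nu}|_{\mathcal B}\simeq
\bigoplus_j\operatorname{ev}_{\tau_j,\nu}|_{\mathcal B},
\]
and each $(\tau_j,\nu)$ is a tempered parameter. The summands are irreducible,
so $\pi$ is equivalent to one of them.
\end{proof}

\subsection{Dilations}

\begin{theorem}\label{thm-rescaling}
There is a unique family of automorphisms $\alpha_t$ $(t>0)$ of $C^*_r(G)$ such
that
\begin{equation}\label{eq-rescaling}
\pi_{\tau,\nu}\circ\alpha_t=\pi_{\tau,t^{-1}\nu}\qquad
\forall(P,\tau)\in\mathcal T,\ \ \forall\nu\in\fa^*_{P,\dom}.
\end{equation}
It is a pointwise norm-continuous one-parameter group, and
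$\pi_{\tau,\nu}\circ\alpha_t\simeq\pi_{\tau,t^{-1}\nu}$ for all $\nu\in\fa_P^*$.
\end{theorem}

\begin{proof}
The dilations $(d_tf)_\tau(\nu)=f_\tau(t^{-1}\nu)$ form a pointwise
norm-continuous group of automorphisms of $\mathcal D$. They preserve
$\mathcal B$, since each $\fa^*_{Q,\dom}$ is a cone and the operators $U_{\tau,Q}$
in \eqref{eq-relations} do not depend on $\nu$. Put
$\alpha_t=\mathcal F^{-1}\circ d_t\circ\mathcal F$. Uniqueness holds because
$\mathcal F$ is injective, and the last assertion follows from
Lemma~\ref{lem-dominant}.
\end{proof}

\section{The main results}

We shall now combine Corollary~\ref{cor-fourier} with
Theorem~\ref{thm-rescaling} to obtain the embedding and its three applications.

\subsection{The embedding}

\begin{theorem}\label{thm-embedding}
There is a unique homomorphism $\alpha\colon C^*(G_0)\to C^*_r(G)$ such that
\begin{equation}\label{eq-embedding}
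\pi_{\tau,\nu}\circ\alpha=\rho_{\tau,\nu}\qquad
\forall(P,\tau)\in\mathcal T,\ \ \forall\nu\in\fa^*_{P,\dom}.
\end{equation}
It is isometric, and $\pi_{\tau,\nu}\circ\alpha\simeq\rho_{\tau,\nu}$ for all
$\nu\in\fa_P^*$. For every continuous section $\xi$, the function
$t\mapsto\alpha_t(\lambda_t(\xi_t))$ is continuous on $(0,\infty)$, and
\[
\alpha(\xi_0)=\lim_{t\to0^+}\alpha_t(\lambda_t(\xi_t)).
\]
\end{theorem}

\begin{proof}
By \eqref{eq-rescaling}, $\mathcal F_t=\mathcal F\circ\alpha_t\circ\lambda_t$ for
$t>0$. So by Corollary~\ref{cor-fourier},
$t\mapsto\mathcal F(\alpha_t(\lambda_t(\xi_t)))$ is a continuous path in
$\mathcal B$ that converges to $\mathcal F_0(\xi_0)$ as $t\to0$. Since
$\mathcal B$ is closed, $\mathcal F_0$ takes values in $\mathcal B$, and we may
define $\alpha=\mathcal F^{-1}\circ\mathcal F_0$. This is the only solution of
\eqref{eq-embedding}, and it is given by the stated limit. Moreover
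$\|\alpha(\xi_0)\|=\lim_{t\to0}\|\xi_t\|=\|\xi_0\|$. For general $\nu$, use
Lemma~\ref{lem-dominant}.
\end{proof}

\begin{remark}
The maps $\alpha_t$ and $\alpha$ do not depend on the Iwasawa decomposition.
Indeed, any other decomposition is conjugate to ours by some $k\in K$, and leads
to the automorphisms $\Ad_k\circ\alpha_t\circ\Ad_k^{-1}$. These satisfy
\eqref{eq-rescaling}, because $\pi_{\tau,\nu}(k)$ is independent of $\nu$, and so
they equal $\alpha_t$. The embedding in \cite{CHR25} depends on choices of
associate class representatives and fundamental domains, and we do not claim that
it is literally the same map as ours.
\end{remark}

\subsection{The continuous field as a mapping cone}

To cover the whole real line, put $\alpha_t=\alpha_{|t|}\circ\theta_*$ for $t<0$,
where $\theta_*$ is induced by the Cartan involution.

\begin{theorem}\label{thm-cone}
The isomorphisms $\alpha_t\circ\lambda_t$ for $t\neq0$, together with the identity
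at $t=0$, form an isomorphism from $\{C^*_r(G_t)\}_{t\in\R}$ to the mapping cone
field of $\alpha$.
\end{theorem}

\begin{proof}
Put $\beta_t=\alpha_t\circ\lambda_t$ for $t\ne0$, and $\beta_0=\alpha$. We must
show that a section $\xi$ is continuous if and only if
$t\mapsto\beta_t(\xi_t)$ is continuous.

Let $\xi$ be continuous. Theorem~\ref{thm-embedding} gives continuity of
$\beta_t(\xi_t)$ on $[0,\infty)$. In the coordinates \eqref{eq-cartan}, the
diffeomorphism $(k,X,t)\mapsto(k,X,-t)$ of $\bigG$ is the identity on $G_0$, and it
is $\theta\colon G_t\to G_{-t}$ for $t\ne0$. It preserves the group laws and the
Haar measures. So the section given by $\tilde\xi_0=\xi_0$ and
$\tilde\xi_t=\theta_*\xi_{-t}$ is continuous. For $t\le0$ we have
$\beta_t(\xi_t)=\beta_{|t|}(\tilde\xi_{|t|})$, and continuity on $(-\infty,0]$
follows.

Conversely, suppose that $\beta_t(\xi_t)$ is continuous. Given $t_0$, choose a
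continuous section $\xi'$ with $\xi'_{t_0}=\xi_{t_0}$. Then
$\|\xi_t-\xi'_t\|=\|\beta_t(\xi_t)-\beta_t(\xi'_t)\|\to0$ as $t\to t_0$. So $\xi$
is a local uniform limit of continuous sections, and is continuous.
\end{proof}

\subsection{The Connes--Kasparov assembly map}

Let $\mathcal C$ be the $C^*$-algebra of continuous sections over $[0,1]$, and let
$\varepsilon_t$ be evaluation at $t$. The kernel of the surjection $\varepsilon_0$
is contractible, so $\varepsilon_{0,*}$ is an isomorphism in $K$-theory. As in
\cite{CHR25}, we use Connes' description \cite[Prop.\,9, p.\,141]{Con94} of the
assembly map as
\[
\mathrm{CK}=\varepsilon_{1,*}\circ\varepsilon_{0,*}^{-1}\colon
K_*(C^*(G_0))\longrightarrow K_*(C^*_r(G)).
\]

\begin{theorem}\label{thm-ck}
The assembly map $\mathrm{CK}$ is equal to $\alpha_*$.
\end{theorem}

\begin{proof}
The homomorphisms $\beta_t\circ\varepsilon_t\colon\mathcal C\to C^*_r(G)$, for
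$0\le t\le1$, form a homotopy from $\alpha\circ\varepsilon_0$ to $\varepsilon_1$.
Hence $\alpha_*\circ\varepsilon_{0,*}=\varepsilon_{1,*}$.
\end{proof}

\subsection{Recovering the Mackey bijection}

\begin{theorem}\label{thm-bijection}
Let $(\tau,\nu)$ be a tempered parameter, and let $[\tau:\gamma]$ be the
multiplicity of $\gamma\in\widehat{K_\nu}$ in $\tau$. Then
\begin{equation}\label{eq-branching}
\pi_{\tau,\nu}\circ\alpha\simeq
\bigoplus_{\gamma\in\widehat{K_\nu}}[\tau:\gamma]\,\rho_{\gamma,\nu},
\end{equation}
and the summand with least $\|\gamma\|$ is $\mu(\pi_{\tau,\nu})$. The Mackey
bijection $\mu$ is the only bijection
$\widehat G_{\mathrm{tempered}}\to\widehat{G_0}$ that sends each $\pi$ to a
subrepresentation of $\pi\circ\alpha$.
\end{theorem}

\begin{proof}
Decompose $\tau|_{K_\nu}$ in \eqref{eq-embedding}. This gives
\eqref{eq-branching}, and shows that $\mu$ has the stated properties.

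Let $\mu'$ be any bijection that sends each $\pi$ to a subrepresentation of
$\pi\circ\alpha$. By \eqref{eq-branching} and Section~\ref{sec-motion},
$\mu'(\pi_{\tau,\nu})=\rho_{m_\nu(\tau),\nu}$ for some $K_\nu$-type $m_\nu(\tau)$
of $\tau$. Since $\mu'$ is surjective, each $m_\nu$ maps onto $\widehat{K_\nu}$.
Suppose that $m_\nu(\tau)\neq\min(\tau)$ for some $\nu$ and $\tau$. Keeping $\nu$
fixed, choose such a $\tau$ with $\|\min(\tau)\|$ least, and choose $\tau'$ with
$m_\nu(\tau')=\min(\tau)$. Then $\tau'\ne\tau$, and so
\[
m_\nu(\tau')=\min(\tau)\neq\min(\tau').
\]
Thus $\min(\tau)$ is a $K_\nu$-type of $\tau'$ other than the minimal one, and
$\|\min(\tau')\|<\|\min(\tau)\|$. This contradicts the choice of $\tau$.
Therefore $\mu'=\mu$.
\end{proof}

\end{document}
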